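\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\title{A short proof of Monteil's counter-example\\ to finite blocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{{\mathcal{P}}}
\newtheorem{thm}{Theorem}

\begin{document}

\maketitle

\begin{abstract}
\noindent A polygon has the finite blocking property when the billiard
trajectories joining any two of its points can all be intercepted by
finitely many other points. Monteil found a family of rational polygons
without this property. We give a shorter proof of his result, in which
the arithmetic is reduced to applying one $\Q$-linear map to one
equation.
\end{abstract}

\section{Introduction}

Two points $O$ and $A$ of a polygon $\P$ are \emph{finitely blocked} if
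some finite subset of $\P\setminus\{O,A\}$ meets all the billiard
trajectories from $O$ to $A$. When this holds for all pairs, $\P$ has the
\emph{finite blocking property}.

Hiemer and Snurnikov \cite{HS} claimed this property for all rational
polygons. Monteil \cite{M1} refuted the claim with a polygon $\P_\alpha$
made of two rectangles whose widths have an irrational ratio $\alpha$,
and in \cite{M2} he applied the same argument to translation surfaces.
The counter-example also follows from the later classifications in
\cite{LMW} and \cite{AW}, which depend on the theorems of Eskin,
Mirzakhani and Mohammadi.

We prove Monteil's result from scratch, for all his polygons and for his
pair of points. The trajectories are his, and so is the congruence
(\ref{slope}) below. What we simplify is the main step, that a point can
lie on only finitely many of these trajectories. It becomes immediate
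once one notices that \emph{the place where a trajectory passes from one
rectangle to the other is a $\Q$-linear function of its inverse slope}.

The use of such a function is borrowed from the standard proof of Dehn's
theorem on rectangles tiled by squares (see \cite{Ma}). In the theory of
model sets it corresponds to the star map, and the underlying arithmetic
fact is known there: a model set contains only finitely many terms of an
arithmetic progression (see \cite[Section 12]{FGH}). None of these
results is needed below.

\section{The counter-example}\label{example}

Fix an irrational number $\alpha>0$ and two lengths $L_1,L_2>1$, and set
$$\P_\alpha=\big([-\alpha,\alpha]\times[1-L_1,1]\big)\cup
\big([-1,1]\times[1,1+L_2]\big),\qquad O=(0,0),\qquad A=(0,2).$$
This polygon is rational, its angles being $\pi/2$ and $3\pi/2$. The two
rectangles communicate through the \emph{door} $(-m,m)\times\{1\}$, where
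$m=\min(1,\alpha)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\draw[thick] (-1.414,-0.4)--(1.414,-0.4)--(1.414,1)--(1,1)--(1,2.4)
  --(-1,2.4)--(-1,1)--(-1.414,1)--cycle;
\draw[dotted] (-1,1)--(1,1);
\draw[dashed] (-2.828,0)--(-1.414,0.586) (1,1.586)--(2,2);
\draw (0,0)--(-1.414,0.586)--(1,1.586)--(0,2);
\fill (0,0) circle (0.03) node[right] {$O$};
\fill (0,2) circle (0.03) node[left] {$A$};
\fill (-0.414,1) circle (0.03) node[below right] {$(\lambda,1)$};
\fill (-2.828,0) circle (0.03) node[below] {$(-2q\alpha,0)$};
\fill (2,2) circle (0.03) node[above] {$(2p,2)$};
\end{tikzpicture}
\caption{\label{fold} Folding a segment into $\P_\alpha$
(here $\alpha=\sqrt2$ and $p=q=1$).}
\end{figure}

For positive integers $p$ and $q$, consider the segment from
$(-2q\alpha,0)$ to $(2p,2)$. Its midpoint $(\lambda,1)$ and its inverse
slope $s$ are given by
$$\lambda=p-q\alpha,\qquad s=p+q\alpha.$$
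Since $\alpha$ is irrational, $\lambda$ determines $(p,q)$. We keep only
the segments with $|\lambda|<m$. There are infinitely many of them: take
$q$ arbitrary and $p=\lfloor q\alpha\rfloor$ if $\alpha>1$, and take $p$
arbitrary and $q=\lfloor p/\alpha\rfloor$ if $\alpha<1$.

Recall that a line is folded into a billiard trajectory of the strip
$[-w,w]\times\R$ by the map
$$(2kw+u,\,y)\longmapsto\big((-1)^k u,\,y\big)
\qquad(k\in\Z,\ |u|\leq w).$$
Fold the lower half of our segment with $w=\alpha$ and the upper half
with $w=1$ (Figure~\ref{fold}). The endpoints go to $O$ and $A$. The
midpoint lies in the door, and both foldings are the identity near it. We
therefore obtain a billiard trajectory $\gamma_\lambda$ from $O$ to $A$
in $\P_\alpha$. It meets no vertex and, apart from its endpoints, stays in
the region $0<y<2$.

\medskip

Now fix a point $B=(x,y)$ with $0<y<2$. Put $(t,w)=(y,\alpha)$ if
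$y\leq1$, and $(t,w)=(2-y,1)$ if $y>1$. At height $y$, the segment has
abscissa $-2q\alpha+ts$ or $2p-ts$ respectively. If $\gamma_\lambda$
passes through $B$, this abscissa is $\pm x$ modulo $2w$, and hence so is
$ts$. In other words,
\begin{equation}\label{slope}
s=\pm a+kb\quad\mbox{for some }k\in\Z,
\end{equation}
where $a=x/t$ and $b=2w/t$ depend on $B$ but not on the trajectory.

The numbers $1$ and $\alpha$ are independent over $\Q$, so they are part
of a basis of the finite-dimensional space $V=\Q+\Q\alpha+\Q a+\Q b$. Fix
a $\Q$-linear map $f:V\to\R$ with $f(1)=1$ and $f(\alpha)=-\alpha$. Then
$f(s)=\lambda$, and $f$ turns (\ref{slope}) into
\begin{equation}\label{door}
\lambda=\pm f(a)+kf(b).
\end{equation}
Whether or not $f(b)$ vanishes, only finitely many numbers of this form
lie in the bounded interval $(-m,m)$. So $B$ lies on only finitely many
of the $\gamma_\lambda$.

As there are infinitely many $\gamma_\lambda$, {\bf the points $O$ and
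$A$ are not finitely blocked, and $\P_\alpha$ does not have the finite
blocking property}.\hfill$\square$

\section{Conclusion}

After reaching (\ref{slope}), the proofs in \cite{M1} and \cite{M2} argue
by contradiction along a subsequence of trajectories through $B$. They
eliminate $x$ between two of them, deduce that $b\in\Q+\Q\alpha$, compare
rational coordinates with those of a third trajectory, divide, and pass
to the limit to make $\alpha$ rational. All of this is replaced by the
passage from (\ref{slope}) to (\ref{door}).

The same shortcut applies to translation surfaces. The results on regular
polygons and Veech surfaces announced at the end of \cite{M1} are derived
in \cite{M2} from the following criterion. We refer to that paper for
those deductions and for the definitions.

\begin{thm}[Monteil {\cite[Lemma 1]{M2}}]
If two parallel cylinders of a translation surface share a boundary
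segment and have incommensurable circumferences $w_1$ and $w_2$, then the
surface does not have the finite blocking property.
\end{thm}

\begin{proof}
Choose coordinates in which $(-m,m)\times\{0\}$ is a piece of the common
boundary without singularities, with the first cylinder below it and the
second above. Take $h>0$ smaller than both heights, and set $O=(0,-h)$
and $A=(0,h)$. For $p,q\in\Z$, put
$$\lambda=(pw_2-qw_1)/2,\qquad s=(pw_2+qw_1)/2.$$
Since $w_1\Z+w_2\Z$ is dense in $\R$, infinitely many values of $\lambda$
lie in $(-m,m)$. For each of them, reduce the segment from $(-qw_1,-h)$
to $(pw_2,h)$ modulo $w_1$ in its lower half and modulo $w_2$ in its
upper half. This gives a geodesic from $O$ to $A$.

If this geodesic passes through $B=(x,y)$ with $|y|<h$, then
(\ref{slope}) holds with $a=x/t$ and $b=w_i/t$, where $t=1-|y|/h$, and
$i=1$ for $y\leq0$, $i=2$ for $y>0$. A $\Q$-linear map on the span of
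$w_1,w_2,a,b$ with $f(w_1)=-w_1$ and $f(w_2)=w_2$ gives (\ref{door}).
Once more, $B$ lies on only finitely many of our geodesics.
\end{proof}

\end{document}
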